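\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,left=3.2cm,right=3.2cm,top=3.4cm,bottom=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\set#1{\{#1\}}
\tikzset{vtx/.style={circle,fill,inner sep=1.7pt},
         longedge/.style={line width=2pt}}

\begin{document}

\title{Group Connectivity: Separating $\Z_4$ and $\Z_2^2$ by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hu\v{s}ek, Moheln\'ikov\'a and \v{S}\'amal
[Group connectivity: $\Z_4$ v.~$\Z_2^2$, arXiv:1711.03895]: neither of
$\Z_2^2$-connectivity and $\Z_4$-connectivity implies the other.
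The original proof is a computer enumeration. We use two different graphs,
for which a few lines of parity and counting arguments suffice.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a digraph and $\Gamma$ an abelian group. A mapping
$\varphi\colon E\to\Gamma$ is a \emph{flow} if it obeys Kirchhoff's law: at each
vertex, the incoming values and the outgoing values have the same sum.
Tutte~\cite{Tutte} proved that, for finite~$\Gamma$, the existence of a flow
avoiding the value~$0$ depends only on the order of~$\Gamma$.

Jaeger et al.~\cite{JLPT} let the avoided value vary from edge to edge. They call
$G$ \emph{$\Gamma$-connected} if, however we choose \emph{forbidden values}
$h\colon E\to\Gamma$, some flow differs from~$h$ on every edge. The orientation
does not matter, as we may reverse an edge and negate its values. They asked
whether the two groups of order four give the same notion. Hu\v{s}ek,
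Moheln\'ikov\'a and \v{S}\'amal showed that both implications fail.

\begin{theorem}[Hu\v{s}ek et al.~\cite{HMS}]\label{main}~
\begin{enumerate}
\item Some $\Z_2^2$-connected graph is not $\Z_4$-connected.
\item Some $\Z_4$-connected graph is not $\Z_2^2$-connected.
\end{enumerate}
\end{theorem}

In~\cite{HMS} the connectivity of the examples is established by a computer, and
a proof without one is posed as an open problem. Han et al.~\cite{HLLW} built
3-edge-connected and cubic examples from those of~\cite{HMS}, relying on the same
computation. Lai and Mazza~\cite{LM} studied the dual question for group colorings.
As reported by Fu~\cite[Section~1]{Fu}, Li, Li and Wang have given a computer-free
construction for the second part, even with 3-edge-connected graphs. We know their
work only through this report, so we do not compare our proof of that part with
theirs. For the first part we are not aware of any earlier computer-free proof.

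We prove both parts by hand, using no outside result. In
Section~\ref{sec:graphs} we define two simple graphs and show that each fails to be
connected for one of the groups. In Section~\ref{sec:conn} we show that each is
connected for the other group.

\section{The Graphs and Their Forbidden Values}\label{sec:graphs}

A \emph{long edge} is a directed path of length two whose middle vertex has degree
two. Our graphs are described in terms of long edges and \emph{ordinary} edges;
an edge~$uv$ of either kind is directed from $u$ to~$v$.

As in~\cite{HMS}, the purpose of subdividing is to forbid a second value. A flow is
constant along a long edge. In a group of order four, two distinct forbidden values
leave an arbitrary pair of allowed values, and two equal ones are less restrictive.
This gives the form of the definition that we use throughout.

\begin{obs}
Let $|\Gamma|=4$. A graph is $\Gamma$-connected if and only if, whenever each
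ordinary edge~$e$ gets a forbidden value~$h(e)$ and each long edge gets a
\emph{list} of two allowed values, some flow respects all these constraints.
\end{obs}

\begin{dfn}
A \emph{cell} consists of ordinary edges $pu$, $uv$, $vq$ and long edges $pq$, $ux$,
$vx'$. We call $ux$ and $vx'$ its \emph{outlets}, and $x$ and $x'$ its \emph{tips}.

To form the graph $G_1$, arrange disjoint cells in $4$ rows and $13$ columns. In each
row, identify the vertex~$q$ of every cell but the last with the vertex~$p$ of the
next cell. Identify both ends of all four rows into a single vertex~$r$. Finally, for
each column add a new vertex~$w$, a long edge~$wr$, and ordinary edges $wx$ and~$xr$
for each of the eight tips~$x$ in the column (Figure~\ref{fig:G1}).
\end{dfn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \node[vtx,label=left:$p$]        (p) at (0,0)      {};
  \node[vtx,label=below left:$u$]  (u) at (1.4,0)    {};
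  \node[vtx,label=below right:$v$] (v) at (2.8,0)    {};
  \node[vtx,label=right:$q$]       (q) at (4.2,0)    {};
  \node[vtx,label=left:$x$]        (x) at (1.4,-1.3) {};
  \node[vtx,label=right:$x'$]      (y) at (2.8,-1.3) {};
  \draw (p)--(u)--(v)--(q);
  \draw[longedge] (p) to[bend left=50] (q);
  \draw[longedge] (u)--(x) (v)--(y);
  \begin{scope}[xshift=6.6cm]
    \node[vtx,label=above:$w$] (w) at (2,1.2)  {};
    \node[vtx,label=below:$r$] (r) at (2,-1.2) {};
    \foreach \i in {0,...,7} {
      \node[vtx] (t\i) at (0.45*\i,0) {};
      \draw (w)--(t\i)--(r);
    }
    \draw[longedge] (w) .. controls (4.6,0.9) and (4.6,-0.9) .. (r);
  \end{scope}
\end{tikzpicture}
\caption{A cell of $G_1$, and the edges added to the eight tips of one column.
Long edges are thick.}\label{fig:G1}
\end{figure}

The number of columns is chosen so that $3\cdot4<13<2^4$. We use the first
inequality now and the second in Section~\ref{sec:conn}. The next proof combines two
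known ideas. One is counting over the integers, which also yields the density bound
for $\Z_k$-connected graphs in~\cite{LLL}. The other is a parity obstruction on
parallel paths, as in the graph of~\cite{JLPT} that is $\Z_5$-connected but not
$\Z_6$-connected.

\begin{theorem}\label{G1no}
The graph $G_1$ is not $\Z_4$-connected.
\end{theorem}

\begin{proof}
In every cell, forbid $3$ on the ordinary edges and give the long edges the list
$\set{0,1}$. In every column, forbid $1$ on the edges~$wx$, forbid $3$ on the
edges~$xr$, and give $wr$ the list $\set{1,3}$.

Suppose a flow respects these constraints, and read its values as integers from $0$
to~$3$. At each vertex $p,u,v,q\ne r$ of a cell, at most one ordinary and one long
edge enter, and at most one of each kind leave. Both sides of Kirchhoff's law thus lie
between $0$ and~$3$, so they are equal as integers. A row receives at most $3$ units
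from~$r$, hence at most three of its outlets carry a nonzero value.

As $3\cdot4<13$, in some column all outlets carry~$0$. For each tip~$x$ of this column,
the edges $wx$ and $xr$ have the same value, which must be even. The value on~$wr$ is
odd, so Kirchhoff's law fails at~$w$.
\end{proof}

The second graph and its forbidden values were suggested by the hand proof
in~\cite{HMS} that a certain subdivided cube is not $\Z_2^2$-connected.

\begin{dfn}
The graph $G_2$ consists of a directed hexagon $v_1v_2\dots v_6$ of ordinary edges and
three \emph{chords} $v_6v_2$, $v_3v_5$, $v_1v_4$, each chord being a pair of parallel
long edges. The \emph{value of a chord} is the sum of the values on its two long edges.
\end{dfn}

\begin{theorem}\label{G2no}
The graph $G_2$ is not $\Z_2^2$-connected.
\end{theorem}

\begin{proof}
Write $\Z_2^2=\set{0,a,b,c}$. Give both long edges of $v_6v_2$ the list $\set{0,a}$,
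both of $v_3v_5$ the list $\set{0,b}$, and both of $v_1v_4$ the list $\set{0,c}$.
The chords then have values $\alpha\in\set{0,a}$, $\beta\in\set{0,b}$ and
$\gamma\in\set{0,c}$. The table shows the form of a flow on the hexagon and the values
that we forbid.
\[
\begin{array}{l|cccccc}
\text{edge} & v_5v_6 & v_6v_1 & v_1v_2 & v_2v_3 & v_3v_4 & v_4v_5\\ \hline
\text{flow} & y & y+\alpha & y+\alpha+\gamma & y+\gamma & y+\beta+\gamma & y+\beta\\
\text{forbidden} & 0 & b & c & a & b & c
\end{array}
\]
If $\gamma=0$, we need $y\notin\set{0,a}$ and $y+\alpha\in\set{0,a}$.
If $\gamma=c$, we need $y\notin\set{0,b}$ and $y+\beta\in\set{0,b}$.
Both are impossible.
\end{proof}

\section{Proving group connectivity}\label{sec:conn}

We begin with $G_1$. What distinguishes $\Z_2^2$ from $\Z_4$ here is that each of its
two-element subsets is a coset of the kernel of a nonzero linear map
$\lambda\colon\Z_2^2\to\Z_2$. We also need a simple fact.

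\begin{obs}\label{two}
If $f$ and $g$ are non-constant functions on the same set, then some two elements
differ both in~$f$ and in~$g$.
\end{obs}

\begin{proof}
Take $x,y$ with $f(x)\ne f(y)$. If $g(x)=g(y)$, take $z$ with another value of~$g$.
It differs in~$f$ from $x$ or from~$y$.
\end{proof}

A \emph{state} of a cell is an assignment~$\varphi$ of allowed values to its edges
that obeys Kirchhoff's law at $u$ and~$v$. Its \emph{input} is
$\varphi(pu)+\varphi(pq)$, its \emph{output} is $\varphi(vq)+\varphi(pq)$, and its
\emph{outlet pair} is $(\varphi(ux),\varphi(vx'))$.

\begin{lemma}\label{cell}
For any forbidden values and lists in $\Z_2^2$, a cell has four states with distinct
inputs and distinct outputs, no three of which have the same outlet pair.
\end{lemma}

\begin{proof}
Let $S$, $S'$, $T$ be the lists of $ux$, $vx'$, $pq$, and choose $\lambda$ so that $T$
is a coset of $\ker\lambda$. Let $A$ be the set of triples $(y_1,y_2,y_3)$ of allowed
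values on $pu$, $uv$, $vq$ whose outlet pair $(s,s')=(y_1+y_2,\,y_2+y_3)$ lies in
$S\times S'$. Every pair in $S\times S'$ occurs in this way: once the pair is fixed,
$y_1$ determines the triple, and each of the three edges excludes one value of~$y_1$.

Every allowed $y_1$ extends to a triple in~$A$, since for $y_2$, and then for $y_3$, we
have two candidates and only one forbidden value. Symmetrically, every allowed $y_3$
extends. So $\lambda(y_1)$ and $\lambda(y_3)$ are non-constant on~$A$, and by
Observation~\ref{two} some two triples differ in both. These two have the same value
$\varepsilon$ of $\lambda(y_1+y_3)=\lambda(s+s')$. Let $B$ be the set of all triples
in~$A$ with this value.

By construction, $\lambda(y_1)$ is non-constant on~$B$. So is the outlet pair: the set
$S\times S'$ is an affine plane over~$\Z_2$, so the solvable linear equation
$\lambda(s+s')=\varepsilon$ has at least two solutions in it. By Observation~\ref{two}
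again, some two triples in~$B$ differ in $\lambda(y_1)$ and in the outlet pair. Being
in~$B$, they differ in $\lambda(y_3)$ too. Combine each of them with both values
from~$T$ on~$pq$. The inputs $y_1+T$ then fill both cosets of $\ker\lambda$, and so do
the outputs $y_3+T$.
\end{proof}

\begin{theorem}\label{G1yes}
The graph $G_1$ is $\Z_2^2$-connected.
\end{theorem}

\begin{proof}
Fix forbidden values~$h$ and lists, and in each cell fix four states as in
Lemma~\ref{cell}. Independently in each row, choose one of the four states of the first
cell uniformly at random. In each later cell, take the state whose input equals the
output of the preceding cell. Kirchhoff's law then holds at all vertices
$p,u,v,q\ne r$. Since each cell maps inputs to outputs bijectively, the state of every
cell is uniformly distributed among its four states.

Consider a column, and let the list of its edge~$wr$ be a coset of $\ker\lambda$. If the
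outlet at a tip~$x$ carries~$s$, we can satisfy Kirchhoff's law at~$x$ by putting $f$
on~$wx$ and $f+s$ on~$xr$, for any
\[
  f\notin\set{h(wx),\ h(xr)+s}.
\]
Call $x$ \emph{stuck} if all these $f$ have the same $\lambda(f)$. This means that the
two excluded values differ by the nonzero element of $\ker\lambda$, which happens for
just one $s\in\Z_2^2$. So at most one outlet pair makes both tips of a cell stuck, and
it has probability at most $1/2$. The rows are independent, so all eight tips of the
column are stuck with probability at most $1/16$.

As $13<16$, we can choose the states so that every column has a tip that is not stuck.
In each column, choose any permitted~$f$ at the other seven tips. At this last tip,
choose $f$ so that the sum of all eight values lies in the list of~$wr$, and put the sum
on~$wr$. All constraints are now respected. Kirchhoff's law holds at every vertex other
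than~$r$, and therefore also at~$r$.
\end{proof}

For $G_2$ we first fix the parities and then correct the values along fundamental
cycles. This is a standard way of constructing flows in groups of order four;
compare~\cite{JLPT,Lai}.

\begin{theorem}\label{G2yes}
The graph $G_2$ is $\Z_4$-connected.
\end{theorem}

\begin{proof}
Fix forbidden values~$h$ and lists. A list has the form $\set{k,k+1}$ or $\set{k,k+2}$,
so the sum of any two lists contains two elements that differ by~$2$. We may thus treat
each chord as a single edge on which only the parity of the value is prescribed. Take
any flow~$\varphi$ with these parities; any values on the chords can be routed back
along the hexagon.

Call an edge~$e$ of the hexagon \emph{safe} if $\varphi(e)-h(e)$ is odd. Adding $1$
around the hexagon exchanges safe and unsafe edges, so we may assume that two of
$v_1v_2$, $v_2v_3$, $v_3v_4$ are safe. These two edges and the three chords form a
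spanning tree. For each edge~$e$ outside the tree with $\varphi(e)=h(e)$, add $2$ along
the cycle that $e$ forms with the tree. This repairs~$e$, affects no other edge outside
the tree, and changes no parity. The resulting flow respects all constraints.
\end{proof}

Theorems~\ref{G1no} and~\ref{G1yes} give the first part of Theorem~\ref{main}, and
Theorems~\ref{G2no} and~\ref{G2yes} give the second.

\section{Conclusions and open problems}

Both parts of Theorem~\ref{main} now have a proof of the kind asked for
in~\cite{HMS}. The graph $G_2$ has only $12$ vertices. The graph $G_1$ has $439$, far
more than the $15$ of the example in~\cite{HMS}; its size is what lets averaging
replace enumeration. Is there an equally short proof for a small graph?

The proof for $G_1$ rests on one contrast. Over $\Z_4$, a row can be forced to carry
zero on all but three outlets. Over $\Z_2^2$, the input of a row can always be made to
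influence every one of its cells. It would be interesting to know which other pairs of
abelian groups of equal order can be separated in this way.

\end{document}
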